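\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Curves of low genus on Burniat surfaces}
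\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer and Stoll determined the curves of geometric genus at most~$1$ on the
primary Burniat surfaces, those with $K^2=6$. We extend their classification to
the very general member of every family of Burniat surfaces. We also treat curves
of higher genus. On every primary Burniat surface, a curve of geometric genus
$g\ge2$ has canonical degree at most $72(g-1)$. On a very general one the degree
is at most $4(g-1)$, and the constant~$4$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

According to the conjectures of Bombieri and Lang, all but finitely many rational
points of a surface of general type lie on its rational and elliptic curves. An
explicit description of the rational points therefore begins with a list of these
\emph{low genus curves}. General theorems say that the list is finite, but they do
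not say what it is. We recall them in Section~\ref{S:general}.

Burniat surfaces are surfaces of general type with $p_g=0$ and $2\le K^2\le6$.
They form six families, two of which have $K^2=4$; see Section~\ref{S:Burniat}.
For the \emph{primary} surfaces, which have $K^2=6$, the list was found by Bauer
and Stoll~\cite[Section~6]{BS}. There are no rational curves, and the number of
elliptic curves is $6$ in general and never more than~$12$. Their proof takes
place on an \'etale covering that lies in a product of three elliptic curves.
The other Burniat surfaces have finite fundamental group~\cite{BC}, so they have
no such covering.

We extend this theorem in two directions. In Section~\ref{S:primary} we stay with
the primary surfaces and allow any genus $g\ge2$. We prove that
$K_S\cdot C\le72(g-1)$ on all of them, and we obtain the optimal inequality
$K_S\cdot C\le4(g-1)$ on a very general one.

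In Section~\ref{S:low} we turn to the other families. Our main result,
Theorem~\ref{T:main}, lists all low genus curves on a very general member of each.
For $K^2=5$ there are one rational and nine elliptic curves. For $K^2=4$ there are
three or four rational curves, depending on the family, and twelve elliptic curves.
For $K^2=3$ there are six rational and twelve elliptic curves. The proofs for
$K^2\ge4$ deform the curve together with the branch locus. For $K^2=3$ we
degenerate to the unique surface with $K^2=2$.

We do not classify the low genus curves on the special members of the families with
$3\le K^2\le5$. The example in Section~\ref{S:example} shows that further curves,
even rational ones, can occur on special members.

\section{Curves on surfaces of general type} \label{S:general}

We work over~$\C$. Curves are irreducible, and genus means geometric genus.

Bogomolov~\cite{Bog} proved that a surface of general type with $c_1^2>c_2$ has
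finitely many low genus curves, and Miyaoka~\cite{Miy} bounded the canonical degree
in terms of the genus under the same hypothesis. No Burniat surface satisfies it.
Yamanoi~\cite{Yam} proved that subvarieties of abelian varieties are hyperbolic
modulo their special locus. This gives a linear bound with an unspecified constant
on each primary Burniat surface.

More recently, the work of OpenAI on Vojta's conjecture has given the finiteness
of the set of low genus curves on every surface of general type, and Guo, Hou and
Xie have shown that all entire curves lie in this set; see~\cite[Theorem~1.1]{GHX}
for both statements. These results do not identify the curves, and our proofs do
not use them.

The Burniat surface with $K^2=2$ is a Campedelli surface~\cite{Kul}, and its
universal covering is the resolution of the surface of perfect cuboids. A
classification of the low genus curves on the latter, asked for by Stoll and
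Testa~\cite{ST}, has been announced by Sato; see the account in~\cite{Asi}. So we
claim no novelty for the list when $K^2=2$. We include a proof because the case
$K^2=3$ depends on it.

We use two standard inequalities. The first is immediate from the Riemann--Hurwitz
formula.

\begin{Lemma} \label{L:RH}
Let $\Gamma\to\P^1$ be a map of degree $n>0$ from a smooth projective curve of
genus~$g$. Let $w$ be the number of points of odd multiplicity in $q$ given fibers.
Then $2g-2+w/2\ge(q/2-2)n$.
\end{Lemma}

The second is the logarithmic form of the deformation argument of
Clemens~\cite{Cle} and Xu~\cite{Xu}; compare Chen~\cite{Chen}. Let $\Delta$ be a
simple normal crossings divisor on a smooth projective surface~$Z$. Consider a
family of smooth projective curves $\Gamma$ of genus~$g$ over a smooth base, with
non-constant maps $\nu\colon\Gamma\to Z$ whose images are not in~$\Delta$. Assume
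that the points of $\Sigma=\nu^{-1}(\Delta)$ form disjoint sections. A $2$-form
with logarithmic poles along~$\Delta$ pulls back to a $2$-form on the total space
with at most simple poles along these sections. Contracting it with a tangent
vector~$\partial$ of the base gives a section
\begin{equation} \label{E:sigma}
 \sigma(\partial)\in H^0\bigl(\Gamma,\omega_\Gamma(\Sigma)\otimes\nu^*\mathcal O(-K_Z-\Delta)\bigr)
\end{equation}
that is linear in~$\partial$. It vanishes identically along an arc in the base
exactly when the image curve is constant along that arc.

\begin{Lemma} \label{L:move}
Let $w$ be the number of points of multiplicity one in $\nu^*\Delta$. If
$\sigma(\partial)\ne0$, then $2g-2+w/2\ge\deg\nu^*(K_Z+\Delta/2)$.
\end{Lemma}

\begin{proof}
The line bundle in~\eqref{E:sigma} has non-negative degree, and
$\#\Sigma\le(\deg\nu^*\Delta+w)/2$.
\end{proof}

\section{Burniat surfaces} \label{S:Burniat}

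We follow the construction in~\cite{BC}, written in toric coordinates. Fix
$c\in\C^\times$ and $\beta_1,\beta_2,\beta_3\in\C\setminus\{0,1\}$. The closure
$Y_0$ of the surface $t_1t_2t_3=c$ in $(\P^1)^3$ is the del Pezzo surface of
degree~$6$. Its boundary is a hexagon $H\sim-K_{Y_0}\sim f_1+f_2+f_3$, where $f_j$
is the class of a fiber of~$t_j$. The fibers $t_j=0$ and $t_j=\infty$ consist of
two sides each. The other two sides are sections of~$t_j$, and their sum has class
$H-2f_j$.

We \emph{mark} the six fibers $t_j=1$ and $t_j=\beta_j$. A \emph{triple point} is
a point on three marked fibers. Let $Y$ be the blow-up of $Y_0$ in the triple
points, $F$ the sum of the exceptional curves, and $D$ the sum of $H$ and the strict
transforms of the marked fibers. Then $D\sim-3K_Y$ has simple normal crossings. It
is a sum of three smooth divisors~$D_j$, where $D_j$ consists of the marked fibers
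of~$t_j$ and two opposite sides. The \emph{Burniat surface} $S$ is the
$(\Z/2\Z)^2$-cover $\pi\colon S\to Y$ with branch divisors $D_1,D_2,D_3$. It is
smooth and minimal, and $2K_S\sim\pi^*(-K_Y)$.

The six families are as follows. In each, there are no triple points other than
those forced by the relations.
\[
\begin{array}{|c|c|c|} \hline
K_S^2 & \text{relations} & \text{parameters} \\ \hline
6 & \text{none} & 4 \\
5 & c=1 & 3 \\
4\ \text{(nodal)} & c=\beta_2\beta_3=1 & 2 \\
4\ \text{(non-nodal)} & c=\beta_1\beta_2\beta_3=1 & 2 \\
3 & \beta_1=\beta_2=\beta_3=c & 1 \\
2 & \beta_1=\beta_2=\beta_3=c=-1 & 0 \\ \hline
\end{array}
\]

\begin{Definition}
We call $S$ \emph{very general} if the transcendence degree of
$\Q(c,\beta_1,\beta_2,\beta_3)$ equals the number of parameters of its family.
\end{Definition}

The curve over a component of~$D$ is a double cover of it, branched where it meets
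the other components. So the curve over a side has genus~$1$, and the curve over a
marked fiber through $k$ triple points has genus $2-k$.

Now let $R\subset Y$ be a curve not in~$D$, with normalization
$\nu\colon\tilde R\to Y$.

\begin{Definition}
A point of $\tilde R$ is \emph{odd} if it has odd multiplicity in the pull-back of
some component of~$D$. We write $o(R)$ for the number of odd points and put
\[ \chi(R)=2g(R)-2+\tfrac12\,o(R),\qquad \delta(R)=-\tfrac12\,K_Y\cdot R. \]
\end{Definition}

Let $C$ be a component of $\pi^{-1}(R)$, of degree $e\in\{1,2,4\}$ over~$R$. Its
normalization is a Galois cover of~$\tilde R$, ramified with index~$2$ exactly
over the odd points. Hence
\begin{equation} \label{E:genus}
 2g(C)-2=e\,\chi(R),\qquad K_S\cdot C=e\,\delta(R).
\end{equation}
So $C$ has low genus if and only if $\chi(R)\le0$. For example, a component of~$F$
has three odd points, and its preimage is a single rational curve.

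\begin{Remark} \label{R:spread}
Let $S$ be very general. We can specialize $R$ to a curve defined over the algebraic
closure of $\Q(c,\beta_1,\beta_2,\beta_3)$ without changing its class, its genus or
its contact orders with the components of $D+F$. So in statements about these data
we may assume that $R$ is the generic member of a family, with constant data, over
a variety that is \'etale over the parameter space.
\end{Remark}

A marked fiber $B$ is \emph{free} if it contains no triple point. We call $R$
\emph{transversal} to~$B$ if every point of $\nu^{-1}(B)$ has multiplicity one
in~$\nu^*D$.

\begin{Lemma} \label{L:free}
Let $S$ be very general. If $R$ is not transversal to a free fiber~$B$, then
$\chi(R)\ge\delta(R)-\frac12B\cdot R$.
\end{Lemma}

\begin{proof}
Move $B$ in its pencil, keeping $Y$ and $D-B$ fixed. A fixed curve is transversal
to a general fiber, so $R$ must move. Apply Lemma~\ref{L:move} with $\Delta=D-B$.
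\end{proof}

\section{Degree and genus on primary Burniat surfaces} \label{S:primary}

A primary Burniat surface has an \'etale covering $X\subset E_1\times E_2\times E_3$
given by
\[ E_j\colon\ y_j^2=x_j^4+a_jx_j^2+1,\qquad x_1x_2x_3=c_0\ne0; \]
see~\cite[Sections 3 and~4]{BS}. Following the classical method of Bloch, we use a
differential operator with constant coefficients on the ambient abelian variety.

\begin{Theorem} \label{T:all}
Let $S$ be any primary Burniat surface and $C\subset S$ a curve of genus $g\ge2$.
Then $K_S\cdot C\le72(g-1)$.
\end{Theorem}

\begin{proof}
We may replace $C$ by the normalization $\Gamma$ of a curve over it in~$X$. Put
$k=\deg\omega_\Gamma\ge2$. By adjunction, $K_X$ is the sum of the six reduced
divisors $B_{ij}=\{x_i=0,\ x_j=\infty\}$, whose components are elliptic curves. It
suffices to show that $B_{12}\cdot\Gamma\le6k$.

Let $\omega_j$ be the pull-back to~$\Gamma$ of $dz_j=dx_j/y_j$. If $\omega_1$ or
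$\omega_2$ is zero, then $\Gamma$ misses~$B_{12}$. Otherwise put
$q=\omega_1/\omega_2$. If $q$ is constant, then $\Gamma$ maps with degree at most~$2$
onto a smooth elliptic curve in $E_1\times E_2$, on which $x_1$ has simple zeros.
As $B_{12}$ maps to four points of $E_1\times E_2$, we get $B_{12}\cdot\Gamma\le8$.
So assume that $q$ is not constant.

Near a general point of~$B_{12}$, with $z_1,z_2$ centered there, $X$ has the equation
$z_1=rz_2+O(z_2^3)$, where $r=\pm c_0/x_3$ satisfies
\[ (dr/dz_3)^2=Q(r),\qquad Q(r)=c_0^{-2}r^4+a_3r^2+c_0^2. \]
Any arc in~$X$ therefore satisfies $z_1'=rz_2'$ and
$z_1''z_2'-z_1'z_2''=2(dr/dz_3)z_2'^2z_3'$ at such a point. So the holomorphic
differential operator
\[ (z_1''z_2'-z_1'z_2'')^2-4z_2'^4\,Q(z_1'/z_2')\,z_3'^2 \]
on~$X$ is divisible by a local equation of~$B_{12}$. Its value on~$\Gamma$ is a
section of $\omega_\Gamma^{\otimes6}$, and we are done unless this section is zero.

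If it is zero, then $(dq)^2=4Q(q)\omega_3^2$, and $\omega_3\ne0$. The curve
$w^2=Q(r)$ is~$E_3$, with $dr/w=\pm dz_3$. Thus $(q,dq/2\omega_3)$ defines a map
$\Gamma\to E_3$ under which $dz_3$ pulls back to $\pm2\omega_3$. It follows that
$4\deg x_3=\deg q\le k$. In particular $x_3^2\omega_1^2-c_0^2\omega_2^2\ne0$. This
is a section of $\omega_\Gamma^{\otimes2}\otimes x_3^*\mathcal O(2)$ that is again
divisible by an equation of~$B_{12}$. Hence $B_{12}\cdot\Gamma\le2k+k/2$.
\end{proof}

We do not claim that $72$ is optimal. On a very general surface we can find the
optimal constant.

\begin{Theorem} \label{T:sharp}
Let $S$ be a very general primary Burniat surface. Every curve $C\subset S$, other
than the six curves over~$H$, satisfies $K_S\cdot C\le4(g(C)-1)$. Equality holds for
some curves of genus~$2$.
\end{Theorem}

\begin{proof}
The curves over the marked fibers have genus~$2$ and degree~$2$. For
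$R\not\subset D$ we must show that $\chi(R)\ge\delta(R)/2$. From
$(H-2f_j)\cdot R\ge0$ we get $f_j\cdot R\le\delta(R)$. So Lemma~\ref{L:free} gives
the claim unless $R$ is transversal to all six marked fibers. In that case these
fibers carry $4\delta(R)$ odd points, none of them on~$H$. Applying
Lemma~\ref{L:move} to the translates of~$R$ by the torus, with $\Delta=H$, we find
$\chi(R)\ge-\delta(R)+2\delta(R)$.

The fiber of~$t_1$ through the point $t_2=t_3=1$ has $\delta=1$ and $o=5$. The curve
over it has genus~$2$ and degree~$4$.
\end{proof}

\section{Low genus curves on the other Burniat surfaces} \label{S:low}

Throughout this section $S$ is very general and $R\subset Y$ is a curve not
contained in $D+F$. We write $g,o,\chi,\delta$ for its invariants.

\subsection{The case $K^2=5$}

Here $Y$ is the del Pezzo surface of degree~$5$. Its ten lines are $F$ and nine
components of~$D$. The remaining components of~$D$ are the three free fibers
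$t_j=\beta_j$.

\begin{Proposition} \label{P:five}
If $K_S^2=5$, then $\chi\ge\delta/3>0$. Thus $K_S\cdot C\le6(g(C)-1)$ for every
curve $C$ that does not lie over a line.
\end{Proposition}

\begin{proof}
The four lines that are sections of~$t_j$ add up to $-2K_Y-3f_j$. So
$f_j\cdot R\le4\delta/3$, and by Lemma~\ref{L:free} we may assume that $R$ is
transversal to the free fibers. They then carry $n=H\cdot R\ge2\delta$ odd points.

Let $u,u'$ be the two conic classes on~$Y$ other than the~$f_j$. We have
$u+u'\sim H-2F$, and each of the two pencils has three fibers contained in~$D$. If
$R$ is a member of one of them, then $\delta=1$, $o=6$ and $\chi=1$. Otherwise
Lemma~\ref{L:RH}, applied to the pencil of smaller degree on~$R$, gives
$\chi\ge n/2-n/4\ge\delta/2$.
\end{proof}

\subsection{The nodal case with $K^2=4$}

Put $x=t_2$, $y=1/t_3$ and $\rho=\beta_2$. Then $Y$ is the blow-up of
$\P^1\times\P^1$ in the four points $(a,a)$ with $a\in\{0,\infty,1,\rho\}$. The
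divisor $D$ consists of the eight fibers through these points, the exceptional
curves over $(0,0)$ and $(\infty,\infty)$, the diagonal~$N$, and the free fiber
$B\colon y=\beta_1x$. We have $B\sim N+F$.

The class $-K_Y-B$ is that of the conic bundle
\begin{equation} \label{E:pencil}
 \frac{y-1}{y-\rho}=\kappa\,\frac{x-1}{x-\rho}.
\end{equation}
Its reducible fibers, given by $\kappa=0,1,\infty$, lie in~$D$. A smooth fiber
meets~$D$ once on each of four sides and twice on~$B$, which is disjoint from these
sides. It passes through a vertex of~$H$ only if $\kappa=\rho^{\pm1}$, and then
through just one. So it has $o\le4$ only if it is tangent to~$B$. There are two
tangent fibers. Since $\beta_1$ is transcendental over $\Q(\rho)$, they are smooth
and avoid the vertices. Each has $o=4$ and $e=4$, and so gives one elliptic curve
on~$S$.

\begin{Proposition} \label{P:nodal}
In the nodal case, these two fibers are the only curves~$R$ with $\chi\le0$.
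\end{Proposition}

\begin{proof}
Let $\chi\le0$. If $R$ is not transversal to~$B$, then $(-K_Y-B)\cdot R=0$ by
Lemma~\ref{L:free}, so $R$ is a fiber of~\eqref{E:pencil}. Suppose then that $R$ is
transversal to~$B$. A fiber of $x$ or~$y$ has at least five odd points, so both
functions are non-constant on~$R$.

Let $W\subset\tilde R$ consist of the points on~$F$ and the odd points not on~$B$.
It contains all points of odd multiplicity in the fibers of $x$ and~$y$ over
$0,\infty,1,\rho$. Since $B\cdot R=(N+F)\cdot R$, we have
\[ \chi\ge\bigl(2g-2+\tfrac12\#W\bigr)+\tfrac12N\cdot R. \]
The first term is non-negative by Lemma~\ref{L:RH}, so both terms vanish. Moreover
$W$ is exactly the set of points of odd multiplicity, for $x$ as well as for~$y$.
If $g=1$, then $W=\emptyset$ and $B\cdot R=0$, so $R$ is a fiber of~$t_1$, which is
absurd. Hence $g=0$ and $\#W=4$.

Let $\hat E\to\tilde R$ and $E\to\P^1$ be the double covers branched in~$W$ and in
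$\{0,\infty,1,\rho\}$, with origins at ramification points. Then $(x,y)$ lifts to a
map $\hat E\to E\times E$ commuting with~$-1$. It is an embedding, because
$\tilde R\to R$ is birational. As $E$ has no complex multiplication, the image is
$\{(az+p,\,bz+q):z\in E\}$ with coprime non-zero integers $a,b$ and $p,q\in E[2]$.

The image of~$R$ in $\P^1\times\P^1$ thus meets the diagonal $a^2+b^2$ times. Since
$N\cdot R=0$, it does so only in the blown-up points, with the multiplicities that
it has on the exceptional curves. The corresponding points of~$\hat E$ are
$2$-torsion points, so they lie over~$W$, where $x$ is unramified. Therefore
$a^2+b^2\le4$, and $a,b=\pm1$. So $R$ is the graph of the automorphism of~$\P^1$
induced by a translation of order~$2$. This graph avoids the blown-up points,
which gives $N\cdot R=2$, a contradiction.
\end{proof}

\subsection{The non-nodal case with $K^2=4$}

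Now $Y$ is a del Pezzo surface of degree~$4$. It is the blow-up of~$\P^2$, with
coordinates~$y_i$, in the coordinate points $p_1,p_2,p_3$, in $p_4=(1:1:1)$ and in
$p_5=(q_1:q_2:q_3)$. We label its sixteen lines by $r\in\Z/4\Z$ and $i\in\{1,2,3\}$.
\[
\begin{array}{|c|c|c|} \hline
r & L^r_i & F^r \\ \hline
1 & \text{line } p_ip_4 & \text{curve over } p_4 \\
2 & \text{line } y_i=0 & \text{line } p_4p_5 \\
3 & \text{line } p_ip_5 & \text{curve over } p_5 \\
4 & \text{curve over } p_i & \text{conic through } p_1,\dots,p_5 \\ \hline
\end{array}
\]
The divisor $D$ is the sum of the~$L^r_i$. The line $F^r$ meets $F^{r\pm1}$ and the
three disjoint lines~$L^r_i$, so the curve over it is rational.

For $(i,j,k)$ in cyclic order and $y_i'=y_i/q_i$, put
\[ u^1_i=y_i(y_j-y_k),\quad u^2_i=y'_i(y'_j-y'_k),\quad u^3_i=y'_j-y'_k,\quad u^4_i=y_j-y_k. \]
Then
\begin{equation} \label{E:u}
 u^r_1+u^r_2+u^r_3=0,\qquad u^1_iu^3_i=q_i\,u^2_iu^4_i.
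\end{equation}
The $u^r_i$ define a conic bundle $u^r$ whose reducible fibers are
$L^r_i+L^{r+1}_i$ and $F^{r+2}+F^{r+3}$. Two consecutive bundles give a birational
map to $\P^1\times\P^1$.

\begin{Proposition} \label{P:nonnodal}
In the non-nodal case, every curve $R$ that is not a line has $\chi>0$.
\end{Proposition}

\begin{proof}
Assume that $\chi\le0$.

\emph{Step 1: twelve inequalities.}
Fix $r$ and contract $F^r$ to a point~$P$ of the del Pezzo surface~$M$ of
degree~$5$. The lines of~$M$ are $F^{r+2}$ and nine components of~$D$, whose sum we
call~$D'$. The $L^r_i$ become fibers $B_i$ through~$P$ of the three conic bundles
that contract~$F^{r+2}$. Deforming $Y$ amounts to moving~$P$ on the fixed
surface~$M$.

Choose non-zero vectors $\partial_i$ tangent to~$B_i$ at~$P$, with sum zero.
By~\eqref{E:sigma} with $\Delta=D'$, they give sections $\sigma_i$ of one line
bundle~$\cN$ on~$\tilde R$, and $\sigma_1+\sigma_2+\sigma_3=0$.

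No $\sigma_i$ is zero. Otherwise, as we are at the generic point of the family, the
image of~$R$ in~$M$ stays fixed while $P$ moves along~$B_i$. It then misses~$P$ and
is transversal to the other two fibers. So $\chi$ does not change if we move these
two fibers independently, and this contradicts Proposition~\ref{P:five}.

Since $\partial_i$ fixes~$B_i$, we can also use~\eqref{E:sigma} with
$\Delta=D'+B_i$. So at a point of multiplicity $\mu>0$ in $\nu^*L^r_i$, the section
$\sigma_i$ of~$\cN$ vanishes to order at least $\mu-1$, and at least~$\mu$ if the
point lies on~$D'$. Counting zeros gives
\[ 2g-2+\#\nu^{-1}(D'+L^r_i)\ge(K_M+D'+L^r_i)\cdot R. \]
Let $o^r_i\le o$ be the number of points of multiplicity one in $\nu^*(D'+L^r_i)$.
As in Lemma~\ref{L:move}, and using $D'+F^{r+2}\sim-2K_M$, we obtain
\begin{equation} \label{E:twelve}
 0\ge\chi\ge2g-2+\tfrac12o^r_i\ge\tfrac12(L^r_i-F^{r+2})\cdot R.
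\end{equation}

\emph{Step 2: equality.}
The right hand sides of~\eqref{E:twelve} for $r$ and $r+1$ add up to zero. So
equality holds throughout, for all $r$ and~$i$. An odd point that lies only
on~$L^r_j$ is not counted in $o^r_i$ for $i\ne j$. An odd point on two components
of~$D$ is not counted in~$o^r_i$ if neither component has upper index~$r$. Hence
$o=0$ and $g=1$.

All multiplicities along~$D$ are now even. So
$\operatorname{div}\sigma_i\ge\frac12\nu^*L^r_i$, while
$\deg\cN\le\frac12F^{r+2}\cdot R=\frac12L^r_i\cdot R$. Thus
$\operatorname{div}\sigma_i=\frac12\nu^*L^r_i$.

Let $a^r=(\sigma_1:\sigma_2:\sigma_3)$, a map from~$\tilde R$ to the line
$a_1+a_2+a_3=0$. Comparing divisors, we see that $u^r|_{\tilde R}$ has coordinates
$\gamma^r_i(a^r_ia^{r+1}_i)^2$, with non-zero constants~$\gamma^r_i$. We regard
$\gamma^r$ as a point of~$\P^2$. By~\eqref{E:u}, the image of $(a^r,a^{r+1})$ lies
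on the divisor
\[ Z_r\colon\ \gamma^r_1a_1^2b_1^2+\gamma^r_2a_2^2b_2^2+\gamma^r_3a_3^2b_3^2=0 \]
of bidegree $(2,2)$, and
\begin{equation} \label{E:p5}
 p_5=\bigl(\gamma^1_i\gamma^3_i/\gamma^2_i\gamma^4_i\bigr)_{i=1,2,3}.
\end{equation}

The $a_i^2$ are a basis of the binary quadratic forms. So the equation of~$Z_r$ is
a tensor of rank~$3$, and $Z_r$ contains no fiber of either projection. It is
therefore irreducible or a union of two curves of bidegree $(1,1)$. It follows that
the four maps~$a^r$ have the same degree~$h$. The functions $a^{r-1},a^r,a^{r+1}$
generate $\C(R)$, since $u^{r-1}$ and~$u^r$ do. As $g=1$, this leaves $h=4$ and
$h=2$.

\emph{Step 3: $h=4$.}
Here each $Z_r$ is irreducible, and $\C(a^r,a^{r+1})$ is the fixed field of an
involution~$\iota_r$ of~$\tilde R$. The map $a^r$ is Galois with group
$\langle\iota_{r-1},\iota_r\rangle\cong(\Z/2\Z)^2$. So some $\iota_r$ has a fixed
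point, which we take as origin. The involutions commuting with it have the form
$z\mapsto\pm z+t$ with $2t=0$, so they commute with each other.

In particular $\iota_{r-1}$ and~$\iota_{r+1}$ commute. Then
$\C(a^r)\cap\C(a^{r+1})$ has index~$2$ in both fields, so $Z_r$ is given by
$\phi(a)=\psi(b)$ with rational functions $\phi,\psi$ of degree~$2$. Such an
equation has rank at most~$2$, a contradiction.

\emph{Step 4: $h=2$.}
Now each $Z_r$ is either reducible, or smooth and isomorphic to~$\tilde R$. Its
discriminant over either factor is $\sum_{i<j}\gamma^r_i\gamma^r_ja_i^2a_j^2$, which
lies in the three-dimensional space $V=\langle a_i^2a_j^2\rangle$.

Every quadratic form can be written as $\sum\lambda_ka_ia_j$. Its square is
congruent to $2a_1a_2a_3\sum\lambda_i\lambda_ja_k$ modulo~$V$, and no non-zero
element of~$V$ is divisible by $a_1a_2a_3$. So a reducible~$Z_r$, whose discriminant
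is a square, has $\gamma^r=(1:1:1)$. If $Z_{r-1}$ and~$Z_r$ are both smooth, then
both discriminants define the branch divisor of~$a^r$, so $\gamma^{r-1}=\gamma^r$.

Write $a_i=\zeta^i\xi+\zeta^{-i}\eta$, where $\zeta$ is a primitive cube root of
unity. Then
\[ V=\langle\,\xi^4-2\xi\eta^3,\ \eta^4-2\xi^3\eta,\ \xi^2\eta^2\,\rangle, \]
and a reducible $Z_r$ has equation $z^2+4zz'+z'^2=0$ in $z=\xi/\eta$. Its components
are $z'=(-2+\sqrt3)^{\pm1}z$.

Suppose that an odd number of consecutive reducible~$Z_r$ lie between two smooth
ones, which may coincide. Then a reduced quartic in~$V$ is carried into~$V$ by
scaling~$\xi$ by an odd power of $-2+\sqrt3$. This is impossible, since only
multiples of $\xi^2\eta^2$ have that property. So the reducible~$Z_r$ are none, all,
or two consecutive ones. In each case the $\gamma^r$ agree in consecutive pairs,
and \eqref{E:p5} gives $p_5=p_4$, a contradiction.
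\end{proof}

\subsection{The case $K^2=2$}

Here $t_1t_2t_3=-1$ and the marked fibers are $t_j=\pm1$. Let $N\sim2H-3F$ be their
sum on~$Y$. Squaring the~$t_j$ defines a finite map from~$Y$ to the del Pezzo surface
of degree~$5$, ramified with index~$2$ exactly along~$H$. We view the target as the
moduli space $\overline M_{0,5}$ of the points $y_1,y_2,y_3,0,\infty$, where
$t_1^2=y_2/y_3$ and so on, and we give these points the weights
$\frac12,\frac12,\frac12,\frac14,\frac14$.

By Deligne and Mostow~\cite[Theorem~11.4]{DM}, the complement of the three lines
$y_i=y_j$ is a finite volume quotient of the complex $2$-ball. The ramification
index is~$4$ along the hexagon and~$2$ along the tenth line. The toroidal
compactification is $\overline M_{0,5}$~\cite{GKS}. Therefore $Y\setminus N$ is a
ball quotient, ramified with index~$2$ along $H+F$, and $Y$ is its toroidal
compactification. The involution $\iota\colon t_j\mapsto1/t_j$ exchanges the two
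points of weight~$\frac14$, so it is an isometry. It fixes $F$ pointwise.

\begin{Proposition} \label{P:two}
If $K_S^2=2$, then $\chi\ge0$, with equality exactly for the six curves
$t_i=\pm t_j$.
\end{Proposition}

\begin{proof}
Let $\chi'$ be $2g-2+\#\nu^{-1}(N)$, plus $\frac12$ for every other point of~$\tilde R$
that has odd multiplicity along a component of $H+F$. This is minus the Euler
characteristic of the orbifold curve that maps to the ball quotient. The
K\"ahler--Einstein form computes degrees with respect to
$K_Y+N+\frac12(H+F)\equiv-\frac32K_Y$, by~\cite{Mum}. So the Schwarz--Pick lemma
gives $3\delta\le\frac32\chi'$, with equality only if $R$ is totally geodesic.
A comparison point by point gives
\[ \chi'\le\chi+\tfrac12(N+F)\cdot R=\chi+2\delta. \]
Hence $\chi\ge0$. Assume that $\chi=0$. Then $R$ is totally geodesic, and its
branches meet~$F$ transversally and away from~$N$.

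A geodesic covering a branch through~$N$ is invariant under a parabolic element
fixing the cusp, so it ends at the cusp. In a toroidal chart $(z,q)$, in which $N$
pulls back to $q=0$, it is given by $z=\text{const}$. So every branch meets $N$
transversally, and $N\cdot R\le o$.

A geodesic covering a branch transversal to~$F$ is invariant under the reflection in
the corresponding mirror, so it is orthogonal to that mirror. It is then invariant
under the lift of~$\iota$, which is a rotation about the mirror. Put $m=F\cdot R$
and $n=H\cdot R$. If $m>0$, then $\iota$ induces a non-trivial involution
of~$\tilde R$ with at least~$m$ fixed points, and $R$ has equal intersection numbers
with opposite sides.

Suppose that $g=1$, so $o=0$. Then $N\cdot R=2n-3m=0$, whence $0<m\le4$. All
intersection numbers with the sides are even, so $4\mid n$. This is impossible.

So $g=0$, $o=4$, $m\le2$ and $2n-3m\le4$. We have $n\ge3$, because the unmarked
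fibers of the~$t_j$ have $o=6$. Hence $m>0$ and $n$ is even, which forces $n=4$,
$m=2$ and $N\cdot R=2$. After renumbering, the image of~$R$ in~$Y_0$ has class
$f_2+f_3$. Its points with $t_2=\pm1$ or $t_3=\pm1$ are the two triple points on it.
So the two odd points on~$N$ have $t_1=\pm1$, and they do not lie on the four sides
that $R$ meets. As $o=4$, the curve passes through two vertices. This means that
$t_2/t_3$ is constant, and so equal to~$\pm1$. Conversely, these curves have $o=4$.
\end{proof}

The twelve elliptic curves on this surface thus lie over the sides and over the
curves $t_i=\pm t_j$. From the local equations of~$\pi$ we see that they are immersed
and that their branches meet the reduced preimage of $N+F$ transversally, at smooth
points.

\subsection{The case $K^2=3$}

Let $N_j$ and $A_j$ be the marked fibers $t_j=1$ and $t_j=c$, and let $F_j$ be the
component of~$F$ that meets~$A_j$. We put
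\[ x_j=\frac{t_j-c}{\sqrt c\,(t_j-1)},\qquad \eps=\sqrt c+\frac1{\sqrt c}. \]
The equation of the surface becomes
\begin{equation} \label{E:cubic}
 x_1+x_2+x_3-x_1x_2x_3=\eps.
\end{equation}
The function $x_1x_2$ defines a conic bundle. Its reducible fibers are $A_1+A_2$
over~$0$, $N_1+N_2+2F_3$ over~$\infty$, and the union of~$N_3$ and two sides over~$1$.
A smooth fiber $x_1x_2=\kappa$ meets~$D$ once on each of the other four sides, and
on~$A_3$ where $x_1^2-\eps x_1+\kappa=0$. It passes through a vertex only for
$\kappa=c^{\pm1}$, and then through just one. As in the nodal case, exactly one
smooth fiber has $\chi\le0$, namely $\kappa=\eps^2/4$, and one elliptic curve lies
over it.

\begin{Proposition} \label{P:three}
If $K_S^2=3$, then the three curves $x_ix_j=\eps^2/4$ are the only curves~$R$ with
$\chi\le0$.
\end{Proposition}

\begin{proof}
Let $C$ be a curve of genus at most~$1$ over~$R$. It suffices to show that some
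$x_ix_j$ has degree zero on~$C$. By Remark~\ref{R:spread}, $C$ deforms with~$c$. We
let $c$ tend to~$-1$, where $\eps$ is a local parameter.

\emph{Step 1: the degeneration.}
The surfaces $Y$ form a smooth family~$\cY$ over a disc. At $\eps=0$ the three
curves~$A_j$ pass through the point $x_1=x_2=x_3=0$. Blow up this point in~$\cY$
and take the normalization~$\cS$ in the bidouble cover. Each $D_j$ has multiplicity
one at the point, so the cover is not branched along the exceptional plane. Hence
$\cS$ is smooth. Its central fiber is the reduced union of the Burniat surface~$S_2$
with $K^2=2$ and a plane~$\cP$. They meet in the curve over the new component of~$F$.

Let $\cA$ be the reduced divisor on~$\cS$ swept out by the curves over the~$A_j$,
and $\cB$ the one swept out by the curves over the $N_j$ and~$F_j$. Together with
the central fiber they have simple normal crossings. Let $\Omega$ be the sheaf of
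relative differentials of~$\cS$ with logarithmic poles along the central fiber,
and define
\[ \cE=\Omega\bigl(\log(\cA+\cB)\bigr)(-\cA-\cB-\cP)+\eps\,\Omega(\log\cB)(-\cB)\subset\Omega. \]

Write $X_j=\sqrt{x_j}$. The products $X_iX_j$ are holomorphic functions near~$\cP$.
So for $(i,j,k)$ in cyclic order the forms $\theta_k=X_i\,dX_j-X_j\,dX_i$ are
defined near~$\cP$. They are sections of~$\cE$. To see this, use the chart $p=x_2$,
$a=X_1/X_2$, $b=X_3/X_2$. By~\eqref{E:cubic}, $\eps=pw$ with
$w=1+a^2+b^2-p^2a^2b^2$, and
\[ \theta_1=p\,db,\qquad\theta_3=-p\,da,\qquad\theta_2=-a\theta_1-b\theta_3. \]
The claim is clear where $w\ne0$ or $ab\ne0$. By symmetry it remains to consider a
point with $p=w=a=0$, where $b^2=-1$. There $\cE$ is generated by $p\,da$,
$pa\dlog w$ and $\eps\dlog w$. If $\mathfrak m$ is the maximal ideal, then
differentiating $w$ and using $\dlog p=-\dlog w$ gives
\begin{equation} \label{E:theta}
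 \theta_1\in\frac{\eps\dlog w}{2b}+\mathfrak m\cE,\qquad \theta_3=-d(pa)-pa\dlog w.
\end{equation}

\emph{Step 2: a line bundle on the limit curve.}
After a base change, the normalizations of the curves~$C$ extend to a regular
surface~$\cC$ over a disc, with reduced normal crossings central fiber and a map
$f\colon\cC\to\cS$. Let $\cM$ be the sheaf of relative $1$-forms generated by the
pull-backs of sections of~$\cE$. After further blow-ups and base change, we may
assume that $\cM$ is invertible. On a general fiber it is a subsheaf of the canonical
bundle. Summing over the components~$v$ of the central fiber, we get
\begin{equation} \label{E:sum}
 \sum_v\deg\cM|_v\le2g(C)-2\le0.
\end{equation}
We measure orders of forms along~$v$ in the relative canonical bundle of~$\cC$.
Logarithmic forms have non-negative order, so
\begin{equation} \label{E:ord}
 \ord_v\cM\ge\ord_vf^*\cB+\min\{\ord_vf^*(\cA+\cP),\ \ord_v\eps\}.
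\end{equation}

We claim that every term of~\eqref{E:sum} is non-negative. All components have genus
at most~$1$, and at most one has genus~$1$. By Proposition~\ref{P:two} there are
five types.
\begin{enumerate}[(a)]
\item $f(v)$ is a point. Then $\cM|_v$ is generated by global sections.

\item $f(v)$ is a curve in~$\cP$. Then $da$ or $db$ is non-zero on~$v$, so some
$\theta_k$ has order exactly $\ord_vf^*\cP$. By~\eqref{E:ord} it gives a non-zero
section of~$\cM|_v$.

\item $f(v)=G$ lies over $N_j$ or~$F_j$. Let $\Sigma$ be the set where $G$ meets the
other components of $\cA+\cB+\cP$. The restriction to~$G$ of the first summand
of~$\cE$ contains the line bundle $\omega_G(\Sigma)(-\cA-\cB-\cP)$, whose pull-back
maps non-trivially to~$\cM|_v$ by~\eqref{E:ord}. Its degree is $-2-G^2$, which is
$0$ for~$N_j$ and $2$ for~$F_j$.

\item $f(v)=G$ lies over some~$A_j$, say~$A_1$. Then $G$ is a smooth rational curve
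meeting~$\cP$ in two points. Let $\eta$ be a form on~$G$ with simple poles there and
no others. Locally it lifts to a section of $\Omega(\log\cB)(-\cB)$. The function
$X_1X_2$ extends to a neighborhood of the simply connected curve~$G$, where it is an
equation of $\cA+\cP$. So $X_1X_2\eta$ and $\eps\eta$ are local sections of~$\cE$.
Two lifts of~$\eta$ differ by a form of positive order along~$v$, so we obtain two
global sections of~$\cM|_v$. By~\eqref{E:ord} they are not both zero.

\item $f(v)=G$ is one of the twelve elliptic curves. It is immersed and transversal
to $\cA+\cB+\cP$, so $\cE$ surjects onto the canonical bundle of its normalization.
The pull-back of this trivial bundle is~$\cM|_v$.
\end{enumerate}
This proves the claim. By~\eqref{E:sum}, $\cM$ has degree zero on every component,
and no component maps onto a curve over $F_1$, $F_2$ or~$F_3$.

\emph{Step 3: clusters.}
Call the components of types (c), (d) and~(e) \emph{main components}. There is at
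least one, because the fibers of~$\cC$ are not contracted in~$\cY$. A \emph{cluster}
is a connected component of $f^{-1}(\cP)$, or of $f^{-1}(s)$ for a point
$s\in S_2\setminus\cP$. Two main components are \emph{neighbors} if they meet a
common cluster. Any two are joined by a chain of neighbors.

Since all degrees are zero, a section of~$\cM$ on a cluster vanishes everywhere or
nowhere, and the ratio of two sections is constant. From now on, vanishing always
refers to sections of~$\cM$.

A cluster over~$\cP$ contains a component of type~(b). Otherwise the part
of~$f^*\cP$ supported on it would have self-intersection zero, although it is
supported on a proper part of the fiber. So $(\theta_1:\theta_2:\theta_3)$ is a
well-defined constant on such a cluster. We attach to the cluster the set
\[ J=\{k:\theta_i^2+\theta_j^2=0\}, \]
which has at most two elements.

A component of type~(e) has no neighbors and does not meet~$\cP$. Indeed, at a point
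of it over $\cA+\cB+\cP$, let $z$ be a local equation of this divisor. Then $\cM$ is
generated by~$dz$, and $z$ or~$\eps$ times any regular form vanishes. Over~$\cP$,
all $\theta_k$ would therefore vanish, which we have excluded. Elsewhere, the
sections that generate~$\cM$ on a neighbor of type (c) or~(d) would vanish.

The curves $t_i=t_j$ meet~$\cP$. So if type~(e) occurs, the limit of~$R$ in~$\cY$
is supported on a side or on a curve $t_i=-t_j$, which is the fiber $x_ix_j=-1$.
The $N_j$ are disjoint from each other and from the~$A_j$. So if type~(c) occurs,
the limit is supported on a single~$N_j$. In these cases it lies in a fiber of
some $x_ix_j$, and we are done.

\emph{Step 4: all main components are of type~\textup{(d)}.}
Let $v$ lie over~$A_1$. The ratio $\varphi=(X_1X_2\eta:\eps\eta)\in\C\cup\{\infty\}$
is constant on~$v$. We compute the set~$J$ of a cluster over~$\cP$ that meets~$v$,
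using~\eqref{E:theta} at a common point. There $X_1X_2=pa$ and
$\theta_2^2=-\theta_3^2$.

If $\varphi=\infty$, then $\theta_1=0$ and $J=\{1\}$. If $\varphi$ is finite, then
$\ord_v\cM=\ord_v\eps$, and the function $pa/\eps$ restricts to the
constant~$\varphi$ on~$v$. So $d(pa)$ vanishes on~$v$, and
\[ (\theta_1^2:\theta_2^2:\theta_3^2)=(-\tfrac14:-\varphi^2:\varphi^2). \]
Thus $J=\{1,2\}$ if $\varphi^2=\frac14$, $J=\{1,3\}$ if $\varphi^2=-\frac14$, and
$J=\{1\}$ otherwise. In particular $J$ contains~$1$ and depends only on~$v$. The
same holds, with the indices permuted, over $A_2$ and~$A_3$.

Neighbors have the same set~$J$. This is clear if their common cluster lies
over~$\cP$. Otherwise they lie over the same~$A_j$, since the $A_j$ are disjoint
on~$S_2$, and they have the same~$\varphi$. Hence one set~$J$ contains the indices
of all main components. The limit of~$R$ is therefore supported on some
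$A_i+A_j$, which is a fiber of~$x_ix_j$.
\end{proof}

Together with the genera of the curves over $D+F$ found in Section~\ref{S:Burniat},
Theorem~\ref{T:sharp} and Propositions \ref{P:five}--\ref{P:three} give our main
result. Its first line is due to Bauer and Stoll, and its last line corresponds to
the classification announced by Sato.

\begin{Theorem} \label{T:main}
Let $S$ be a very general Burniat surface in any of the six families. The curves of
geometric genus at most~$1$ on~$S$ are exactly the preimages of the six sides
of~$H$, of the components of~$F$, of the marked fibers through a triple point, and
of the further curves in Table~\ref{Tb:main}.
\end{Theorem}

\begin{table}[htb]
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|} \hline
K_S^2 & \text{further curves on } Y & \text{genus } 0 & \text{genus } 1 \\ \hline
6 & \text{none} & 0 & 6 \\
5 & \text{none} & 1 & 9 \\
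4\ \text{(nodal)} & \text{the two fibers of \eqref{E:pencil} tangent to } B & 3 & 12 \\
4\ \text{(non-nodal)} & \text{the lines } F^2 \text{ and } F^4 & 4 & 12 \\
3 & \text{the three curves } x_ix_j=\eps^2/4 & 6 & 12 \\
2 & \text{the six curves } t_i=\pm t_j & 10 & 12 \\ \hline
\end{array}
\]
\caption{Low genus curves on very general Burniat surfaces. The last two columns
give the total numbers of such curves on~$S$.}
\label{Tb:main}
\end{table}

\begin{Remark}
By~\cite[Theorem~1.1]{GHX}, every entire curve on such a surface lies in one of the
curves of Theorem~\ref{T:main}.
\end{Remark}

\section{An example} \label{S:example}

Special primary surfaces carry additional elliptic curves, but never rational
ones~\cite{BS}. For $K^2=5$ additional rational curves occur. Take general numbers
$r_1,r_2,r_3$. For $(i,j,k)$ in cyclic order, put
\[ t_i(s)=\frac{s-r_j}{s-r_k},\qquad\beta_i=t_i(r_i),\qquad c=1. \]
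Then $\beta_1\beta_2\beta_3=-1$, and $(1,1,1)$ is the only triple point. The
curve~$R$ parameterized by~$s$ meets $F$ at $s=\infty$. It meets $D$ only at the
three points $s=r_i$, where it crosses a side and the fiber $t_i=\beta_i$. So
$o(R)=3$ and $\delta(R)=1$, and \eqref{E:genus} gives the following.

\begin{Proposition}
There is a one-parameter family of Burniat surfaces with $K^2=5$, each of which
contains a rational curve of canonical degree~$4$. In particular,
Theorem~\ref{T:main} fails without a generality assumption.
\end{Proposition}

\end{document}
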